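\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[inline]{enumitem}
\usepackage[a4paper,left=2.7cm,right=2.7cm,top=3.2cm,bottom=2.5cm]{geometry}
\usepackage[pdfborder={0 0 0}]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\isdef}{\triangleq}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\Loc}{\mathcal{L}}
\newcommand{\Pnu}{\mathcal{P}_\nu}
\newcommand{\Inv}{\mathcal{I}_\nu}
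\newcommand{\Gib}{\mathcal{G}}
\newcommand{\Eq}{\mathcal{E}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\FT}{\mathscr{F}_\Theta}
\DeclareMathOperator{\rank}{rank}

\title{Necessary and sufficient conditions for the equivalence of\\ relative Gibbs and relative equilibrium measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Consider a lattice system on a countable amenable group whose hard constraints and interaction depend on a random environment. Barbieri, G\'omez, Marcus and Taati proved that its invariant Gibbs measures and its equilibrium measures coincide if the constraints have the topological Markov property and are D-mixing. We replace D-mixing by a condition that is \emph{necessary and sufficient} for the two classes to coincide for all interactions: every boundary condition around a F\o{}lner set can be filled so as to reproduce, approximately, the pattern frequencies of any other configuration. The environment may be any probability space, the memory sets may depend on it, and the interaction need only be integrable. We also obtain
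\begin{enumerate*}[label={\arabic*)}]
\item a characterization, with no Markov hypothesis, of the systems on which the converse of Meyerovitch's theorem holds;
\item the exact condition for the equivalence to persist in every extension of the environment;
\item the exact condition for a single interaction on a system of finite type;
\item a proof that on general $\ZZ$-subshifts no Borel condition characterizes the equivalence, or either of its two directions.
\end{enumerate*}

\medskip
\renewcommand{\contentsname}{\vspace{-1.5em}}
{\footnotesize\tableofcontents}
\end{abstract}

\section{Introduction}

There are two standard ways to say that a lattice system is in thermal equilibrium. A \emph{Gibbs measure} is optimal on each finite region given the configuration outside it. An \emph{equilibrium measure} maximizes entropy per site minus energy per site among invariant measures. For unconstrained spins on $\ZZ^d$, Dobrushin~\cite{Dob68} and Lanford and Ruelle~\cite{LR69} showed that these requirements select the same invariant measures. Hard constraints can destroy either implication, and Ruelle~\cite{Rue04} gave conditions on the constraints that preserve both.

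Barbieri, G\'omez, Marcus and Taati~\cite{BGMT} extended this result to the following setting. A countable amenable group $\GG$ acts on a probability space $(\Theta,\nu)$, the \emph{environment}, and preserves $\nu$. A finite alphabet $\Sigma$ is given, and each $\theta\in\Theta$ determines a non-empty closed set $X_\theta\subseteq\Sigma^\GG$. One requires that $X_{g\theta}=gX_\theta$ and that the \emph{relative system} $\Omega\isdef\{(\theta,x):x\in X_\theta\}$ be measurable. All measures on $\Omega$ have marginal $\nu$, and entropy and conditional probabilities are taken given $\theta$. We will usually omit the words ``relative to $\nu$''. When $\Theta$ is a point, $\Omega$ is a subshift.

\begin{theorem}[{\cite[Thm.~1.2]{BGMT}}]
\label{thm:BGMT}
Let $\Phi$ be an absolutely summable interaction on $\Omega$.
\begin{enumerate}[label={\rm(\alph*)}]
\item If $\Omega$ is D-mixing, then all invariant Gibbs measures for $\Phi$ are equilibrium measures.
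\item If $\Theta$ is standard Borel and the sets $X_\theta$ have the topological Markov property \textup{(}TMP\textup{)} with memory sets independent of $\theta$, then all equilibrium measures for $\Phi$ are Gibbs.
\end{enumerate}
\end{theorem}

The terms are defined in Section~\S\ref{sec:prelim}. D-mixing asks that any pattern on a F\o{}lner set can be pasted into any configuration, at the price of a negligible margin. It is not a necessary condition, even for subshifts of finite type (SFTs). Our aim is to find the condition that is.

For a finite set $F\subseteq\GG$, let $R_F(\theta,x)$ be the set of configurations in $X_\theta$ that agree with $x$ outside $F$, and write $S_Ff\isdef\sum_{g\in F}f\circ g^{-1}$. A measurable function on $\Omega$ is \emph{local} if it depends only on $\theta$ and finitely many sites. We call $\Omega$ \emph{statistically D-mixing} if there is a F\o{}lner sequence $(F_n)$ such that, for every $k$ and every bounded local $f\colon\Omega\to\RR^k$,
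\begin{equation}
\label{eq:SD}
\int\sup_{x,y\in X_\theta}\ \min_{z\in R_{F_n}(\theta,x)}\big\lvert S_{F_n}f(\theta,z)-S_{F_n}f(\theta,y)\big\rvert\dd\nu(\theta)=o(\abs{F_n}).
\end{equation}
For a subshift, this says that one can rewrite any $x$ inside $F_n$ so that the patterns of a given shape occur there with nearly the same frequencies as in any given $y$.

We call an interaction \emph{integrable} if $\sum_{A\ni1_\GG}\int\sup_x\abs{\Phi_A(\theta,x)}\dd\nu<\infty$. This class contains the absolutely summable interactions, and also allows unbounded disorder such as Gaussian fields and couplings.

\begin{theorem}[Main theorem]
\label{thm:main}
Assume that $X_\theta$ has the TMP for $\nu$-almost every $\theta$. Then every equilibrium measure for an integrable interaction is Gibbs. Moreover, the following are equivalent.
\begin{enumerate}[label={\rm(\roman*)}]
\item For every integrable interaction, the invariant Gibbs measures are exactly the equilibrium measures.
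\item For every bounded finite-range interaction, all invariant Gibbs measures are equilibrium measures.
\item $\Omega$ is statistically D-mixing.
\end{enumerate}
\end{theorem}

The proof is in Section~\S\ref{sec:proof}. To our knowledge, the characterization is new already for SFTs on $\ZZ^2$ with no environment. The harder implication is (iii)$\Rightarrow$(i). The usual proof of Dobrushin's theorem shows that every boundary condition has enough fillings to produce the full pressure. Condition~\eqref{eq:SD} supplies only one filling for each prescribed statistic. We will instead compare the pressure with a second function, which counts only interchangeable patterns, and show that the two have the same tangents.

The following works are the closest to ours.
\begin{itemize}
\item Meyerovitch~\cite{Mey13} proved that equilibrium measures on arbitrary $\ZZ^d$-subshifts have a weak Gibbs property. This has a relative version~\cite[Thm.~1.8]{BGMT}, a version for sofic groups by Barbieri and Meyerovitch~\cite{BM23}, and a one-sided refinement by Hedges~\cite{Hed25}. The first assertion of Theorem~\ref{thm:main} is a modest extension of~\cite{BGMT}. We prove it by the classical tangent functional method~\cite{LR69,Rue04}.
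\item In the Dobrushin direction, Borsato and MacDonald~\cite{BorMac} treated irreducible sofic $\ZZ$-shifts with potentials of summable variation (compare Remark~\ref{rem:sofic}). Shriver~\cite{Shr23} showed that this direction fails on free groups, even without constraints.
\item Pfister and Sullivan~\cite{PS19} weakened D-mixing on $\ZZ^d$ by allowing the pasted pattern to be slightly translated. They deduced that equilibrium measures are weak Gibbs in the sense of dynamical systems. Their condition implies~\eqref{eq:SD}.
\item Our necessity proof takes place at zero temperature. It compares configurations of locally minimal energy with energy-minimizing measures. For full shifts, see Garibaldi and Thieullen~\cite{GT15} and the references there.
\end{itemize}

Here are two systems to which Theorem~\ref{thm:main} applies and Theorem~\ref{thm:BGMT}(a) does not.

\begin{example}[Colorings of critical clusters]
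\label{ex:perc}
Let $\theta$ be critical bond percolation on $\ZZ^2$, and let $X_\theta$ be the set of proper $2$-colorings of the open subgraph. This is a relative SFT. The clusters are almost surely finite but have infinite mean size~\cite{Gri99}. A mixing set for $F$ must contain every cluster that meets $F$, so $\Omega$ is not D-mixing. However, one can copy $y$ into $x$ on all clusters contained in $F_n$. On average these cover all but $o(\abs{F_n})$ sites of $F_n$, so~\eqref{eq:SD} holds.
\end{example}

\begin{example}[Homomorphisms to a path]
\label{ex:path}
Let $X$ be the SFT of graph homomorphisms from $\ZZ^2$ to the path $a-b-c$. One parity class of sites carries $b$, and the other carries $a$ and $c$ freely. If $x$ and $y$ have opposite parities, then every finite modification of $x$ differs from $y$ at every site. A unit translate of $y$ can nevertheless be pasted into $x$, so~\eqref{eq:SD} holds.
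\end{example}

Four further results complete the picture.

\paragraph{A converse to Meyerovitch's theorem.}
Two patterns on $F$ are \emph{interchangeable} in $X_\theta$ if they have the same completions to elements of $X_\theta$. Let $R^\circ_F(\theta,x)$ be the set of $z\in R_F(\theta,x)$ such that $z_F$ and $x_F$ are interchangeable. A measure is \emph{topologically Gibbs} if it has the Gibbs property with respect to these smaller sets; this is the weak Gibbs property of~\cite{Mey13}. We say that $\Omega$ is statistically D-mixing \emph{by interchanges} if~\eqref{eq:SD} holds with $R^\circ$ in place of $R$. With these notions, the main theorem needs no hypothesis on $\Omega$.

\begin{theorem}[Converse to Meyerovitch's theorem]
\label{thm:general}
On any relative system, every equilibrium measure for an integrable interaction is topologically Gibbs. Moreover, the following are equivalent.
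\begin{enumerate}[label={\rm(\roman*)}]
\item For every integrable interaction, the invariant topologically Gibbs measures are exactly the equilibrium measures.
\item For every bounded finite-range interaction, all invariant topologically Gibbs measures are equilibrium measures.
\item $\Omega$ is statistically D-mixing by interchanges.
\end{enumerate}
\end{theorem}

\paragraph{Equivalence in every environment.}
An \emph{extension} of the environment is a measure-preserving $\GG$-space $(\Theta',\nu')$ with an equivariant measure-preserving map $\pi\colon\Theta'\to\Theta$. It carries the relative system with fibers $X_{\pi(\theta')}$. Thus the constraints are unchanged, but the interaction may use additional randomness. Let
\[
\delta_F(\theta,x,y)\isdef\min_{z\in R_F(\theta,x)}\abs{\{g\in F:z_g\neq y_g\}}.
\]
We call $\Omega$ \emph{mean D-mixing} if $\int\sup_{x,y\in X_\theta}\delta_{F_n}(\theta,x,y)\dd\nu=o(\abs{F_n})$ for some F\o{}lner sequence. Tolerating a small density of errors is an idea familiar from almost specification~\cite{PS07}.

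\begin{theorem}[Equivalence in every environment]
\label{thm:stable}\
\begin{enumerate}[label={\rm(\alph*)}]
\item D-mixing implies mean D-mixing. If $\Omega$ is mean D-mixing then, in every extension and for every integrable interaction, all invariant Gibbs measures are equilibrium measures.
\item Assume that almost every $X_\theta$ has the TMP. If, in every extension and for every bounded single-site interaction, all invariant Gibbs measures are equilibrium measures, then $\Omega$ is mean D-mixing.
\end{enumerate}
\end{theorem}

Part~(a) needs no Markov property, so Theorems~\ref{thm:main} and~\ref{thm:stable} together contain Theorem~\ref{thm:BGMT}. By Examples~\ref{ex:perc} and~\ref{ex:path}, both implications in
\[
\text{D-mixing}\ \Longrightarrow\ \text{mean D-mixing}\ \Longrightarrow\ \text{statistical D-mixing}
\]
are strict among relative SFTs.

\paragraph{Equivalence for a single interaction.}
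For relative SFTs, and more generally under the strong TMP, we can compute how far a Gibbs measure can be from equilibrium. Let $Z_F(\theta,x)$ be the partition function on $F$ with boundary condition $x$.

\begin{theorem}[Range of the pressure on Gibbs measures]
\label{thm:single}
Assume that $\Omega$ has the strong TMP, and let $\Phi$ be integrable. The smallest and the largest pressure of an invariant Gibbs measure for $\Phi$ are, for any F\o{}lner sequence,
\[
\lim_{n\to\infty}\int\inf_{x\in X_\theta}\frac{\log Z_{F_n}(\theta,x)}{\abs{F_n}}\dd\nu
\qquad\text{and}\qquad
\lim_{n\to\infty}\int\sup_{x\in X_\theta}\frac{\log Z_{F_n}(\theta,x)}{\abs{F_n}}\dd\nu .
\]
The invariant Gibbs measures and the equilibrium measures for $\Phi$ coincide if and only if these limits are equal.
\end{theorem}

\paragraph{Subshifts without the topological Markov property.}
One would like to remove the TMP from Theorem~\ref{thm:main} while keeping the ordinary notion of a Gibbs measure, and to have a combinatorial criterion for each direction on all subshifts. No such criterion exists. Equip the set of subshifts of $\Sigma^\ZZ$ with its usual Borel structure, generated by the conditions ``the word $u$ occurs in $X$''. Any property that can be stated in terms of the language of $X$ with countable quantifiers is Borel. Let $\mathbf{D}$ be the set of subshifts on which, for every absolutely summable interaction, all invariant Gibbs measures are equilibrium measures. Define $\mathbf{LR}$ in the same way with the reverse implication.

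\begin{theorem}[No Borel criterion]
\label{thm:nonborel}
For $\abs{\Sigma}\geq4$, none of the sets $\mathbf{D}$, $\mathbf{LR}$ and $\mathbf{D}\cap\mathbf{LR}$ is Borel.
\end{theorem}

\section{Preliminaries}
\label{sec:prelim}

\subsection{Setting}

We mostly use the notation of~\cite{BGMT}. We write $A\Subset\GG$ for a finite subset, $(gx)_k\isdef x_{g^{-1}k}$ for the shift, and $u\lor w$ for the union of compatible patterns. The set of restrictions to $A$ of elements of $X_\theta$ is $L_A(X_\theta)$, and $L(X_\theta)\isdef\bigcup_{A\Subset\GG}L_A(X_\theta)$. The $\sigma$-algebras on $\Omega$ generated by $\theta$ and by $x_A$ are $\FT$ and $\xi^A$.

A non-empty set $F\Subset\GG$ is \emph{$(K,\eta)$-invariant} if $\abs{Fk\triangle F}\leq\eta\abs{F}$ for all $k\in K$. Limits over $F$, and the notation $o(\abs{F})$, refer to $F$ becoming $(K,\eta)$-invariant for all $K\Subset\GG$ and $\eta>0$. Equivalently, they hold along every (right) F\o{}lner sequence.

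We complete $\nu$, which changes none of the statements. By the measurable projection theorem, suprema over $X_\theta$ of measurable functions are then measurable in $\theta$, and so are the events $u\in L(X_\theta)$. Hence the lexicographically first extension of a pattern in $X_\theta$ depends measurably on $\theta$. We use it whenever a pattern has to be extended, and we break ties among patterns by a fixed order.

For a measurable function $f$ on $\Omega$, put
\[
\abs{f}_\theta\isdef\sup_{x\in X_\theta}\abs{f(\theta,x)},\qquad \norm{f}\isdef\int\abs{f}_\theta\dd\nu,\qquad\norm{f}_\infty\isdef\sup_\theta\abs{f}_\theta .
\]
Let $\Loc$ be the space of bounded real local functions. A \emph{window} for $f\in\Loc$ is a finite set $B\ni1_\GG$ such that $f$ depends only on $(\theta,x_B)$. Let $\overline{\Loc}$ be the closure of $\Loc$ under $\norm{\cdot}$.

Let $\Pnu$ be the set of probability measures on $\Omega$ with marginal $\nu$, and let $\Inv$ be the subset of invariant ones. Each $\lambda\in\Pnu$ disintegrates into measures $\lambda_\theta$ on $X_\theta$, because $\Sigma^\GG$ is compact metric. We give $\Pnu$ the weakest topology in which $\lambda\mapsto\lambda(f)$ is continuous for all $f\in\Loc$, and hence for all $f\in\overline{\Loc}$. This space is compact (Appendix~\S\ref{apx:topology}).

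The average $\lambda^F\in\Pnu$ is defined by $\lambda^F(f)\isdef\lambda(S_Ff)/\abs{F}$. Throughout, $\UU$ is an arbitrary free ultrafilter on $\NN$. If $(F_n)$ is a F\o{}lner sequence and $\lambda_n\in\Pnu$, then $\lim_\UU\lambda_n^{F_n}$ exists and belongs to $\Inv$.

\subsection{Integrable interactions and Hamiltonians}

An \emph{interaction} is a family of $(\FT\lor\xi^A)$-measurable functions $\Phi_A$, for $\varnothing\neq A\Subset\GG$, with $\Phi_{gA}=\Phi_A\circ g^{-1}$. It is integrable if $\norm{\Phi}\isdef\sum_{A\ni1_\GG}\norm{\Phi_A}$ is finite, and \emph{absolutely summable} if the same holds with $\norm{\cdot}_\infty$. It has \emph{finite range} if $\Phi_A=0$ for all but finitely many $A\ni1_\GG$. By truncation, the bounded finite-range interactions are dense among the integrable ones. From now on all interactions are integrable. Set
\[
E_F\isdef\sum_{C\subseteq F}\Phi_C,\qquad E_{F|F^\cc}\isdef\sum_{C\cap F\neq\varnothing}\Phi_C,\qquad f_\Phi\isdef\sum_{C\ni1_\GG}\frac{\Phi_C}{\abs{C}} .
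\]
These series converge uniformly on $X_\theta$ outside an invariant null set of environments, which we ignore. Their sums lie in $\overline{\Loc}$. The first two have norm at most $\abs{F}\norm{\Phi}$, and $\norm{f_\Phi}\leq\norm{\Phi}$. We add the interaction as a superscript when needed. By dominated convergence,
\[
r_\Phi(F)\isdef\sum_{g\in F}\ \sum_{C\ni g,\ C\not\subseteq F}\norm{\Phi_C}=\sum_{C\ni1_\GG}\norm{\Phi_C}\,\abs{\{g\in F:gC\not\subseteq F\}}=o(\abs{F}).
\]
Comparing the sums term by term gives
\begin{equation}
\label{eq:boundary}
\norm{E_{F|F^\cc}-E_F}\leq r_\Phi(F),\qquad\norm{S_Ff_\Phi-E_F}\leq r_\Phi(F).
\end{equation}
For bounded finite-range $\Phi$, both differences are $o(\abs{F})$ in the uniform norm as well.

To $f\in\Loc$ with window $B$ we \emph{associate} the bounded finite-range interaction $\Phi_A\isdef\sum_{g:\,gB=A}f\circ g^{-1}$. It satisfies $\norm{E_F-S_Ff}_\infty=o(\abs{F})$, and so $\mu(f_\Phi)=\mu(f)$ for all $\mu\in\Inv$.

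\subsection{Relative pressure and equilibrium measures}

Write $H_\lambda(B)\isdef H_\lambda(\xi^B\,|\,\FT)$. This is a concave, upper semicontinuous function of $\lambda\in\Pnu$. For each non-empty $B\Subset\GG$, it satisfies
\begin{equation}
\label{eq:shearer}
H_\lambda(F)\leq\frac{\abs{F}}{\abs{B}}\,H_{\lambda^F}(B)+o(\abs{F})\qquad\text{uniformly in $\lambda$}
\end{equation}
(Appendix~\S\ref{apx:topology}). It follows that for $\mu\in\Inv$ the entropy $h(\mu)\isdef\lim_FH_\mu(F)/\abs{F}$ exists and equals $\inf_BH_\mu(B)/\abs{B}$. In particular $h$ is concave and upper semicontinuous. The \emph{pressure} of $\mu$ is $\psi_\Phi(\mu)\isdef h(\mu)-\mu(f_\Phi)$. Its maximum $P(\Phi)$ over $\Inv$ is $1$-Lipschitz in $\Phi$. The maximizers are the \emph{equilibrium measures}, and they form a set $\Eq(\Phi)$.

\begin{lemma}[Tangents are equilibrium measures]
\label{lem:tangent}
If $\mu\in\Inv$ satisfies $P(\Phi')\geq P(\Phi)-\mu(f_{\Phi'}-f_\Phi)$ for all $\Phi'$, then $\mu\in\Eq(\Phi)$.
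\end{lemma}
\begin{proof}
By the Fenchel--Moreau theorem, $h(\mu)$ is the infimum over $f\in\Loc$ of $\mu(f)+\max_{\mu'\in\Inv}[h(\mu')-\mu'(f)]$. If $\Phi'$ is associated to $f$, this expression equals $\mu(f_{\Phi'})+P(\Phi')$, which is at least $\mu(f_\Phi)+P(\Phi)$.
\end{proof}

We will also use the \emph{finitary variational principle}. For a function $U$ and a distribution $p$ on a finite set, $H(p)-p(U)\leq\log\sum_a\ee^{-U(a)}$, with equality for the Boltzmann distribution $p\propto\ee^{-U}$.

\subsection{Types of constraints on configurations}
\label{sec:constraints}

Patterns $u,v\in\Sigma^A$ are interchangeable in $X_\theta$ if $u\lor w\in X_\theta\Leftrightarrow v\lor w\in X_\theta$ for all $w\in\Sigma^{A^\cc}$. By compactness this can be expressed in terms of $L(X_\theta)$, so it is a measurable condition on $\theta$. Interchangeability partitions $L_A(X_\theta)$ into \emph{classes}. Likewise, the sets $R_A(\theta,x)$ partition $X_\theta$, and the sets $R_A^\circ(\theta,x)$ refine this partition.

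Two immediate facts will be used often. First, $R^\circ_A(\theta,x)\subseteq R^\circ_B(\theta,x)$ when $A\subseteq B$. Second, the patterns that may replace $x_A$ within $R_A^\circ(\theta,x)$ depend only on $(\theta,x_A)$. In particular, interchanges on disjoint sets can be combined freely.

A finite set $B\supseteq A$ is a \emph{memory set} for $A$ in $X_\theta$ if any two patterns of $L_B(X_\theta)$ that agree on $B\setminus A$ are interchangeable. In that case $R_A(\theta,x)\subseteq R^\circ_B(\theta,x)$ for all $x\in X_\theta$. The set $X_\theta$ has the \emph{TMP} if every $A\Subset\GG$ has a memory set. The system $\Omega$ has the \emph{strong TMP} if there is a finite $D\ni1_\GG$ such that, for almost every $\theta$ and all $A$, the set $AD$ is a memory set for $A$. This holds for \emph{relative SFTs}, where $X_\theta$ is defined by $\theta$-dependent forbidden patterns on the translates of a fixed finite set.

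A finite set $B\supseteq A$ is a \emph{mixing set} for $A$ in $X_\theta$ if, for all $x,y\in X_\theta$, some $z\in R_B(\theta,x)$ has $z_A=y_A$. The system is \emph{D-mixing} if the members of some F\o{}lner sequence have mixing sets $F_n^\theta$ with $\int\abs{F_n^\theta\setminus F_n}\dd\nu=o(\abs{F_n})$.

\subsection{Gibbs measures and topologically Gibbs measures}

The kernel $K_A$ keeps $\theta$ and replaces $x$ by $z\in R_A(\theta,x)$ with probability proportional to $\ee^{-E_{A|A^\cc}(\theta,z)}$. Its normalizing constant is the partition function $Z_A(\theta,x)$. The kernel $K_A^\circ$ is defined in the same way from $R^\circ_A(\theta,x)$. A measure $\mu\in\Pnu$ is \emph{Gibbs} if $\mu K_A=\mu$ for all $A\Subset\GG$, and \emph{topologically Gibbs} if $\mu K^\circ_A=\mu$ for all $A\Subset\GG$. The invariant measures with these properties form the sets $\Gib(\Phi)$ and $\Gib^\circ(\Phi)$. For $\mu\in\Gib(\Phi)$, the finitary variational principle and~\eqref{eq:boundary} give
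\begin{equation}
\label{eq:gibbs-bound}
\mu(\log Z_F)=H_\mu\big(\xi^F\,\big|\,\xi^{F^\cc}\lor\FT\big)-\mu(E_{F|F^\cc})\leq\abs{F}\,\psi_\Phi(\mu)+o(\abs{F}).
\end{equation}

\begin{lemma}[Gibbs vs.\ topologically Gibbs]
\label{lem:compare}
We have $\Gib(\Phi)\subseteq\Gib^\circ(\Phi)$. Conversely, $\mu\in\Gib^\circ(\Phi)$ is Gibbs if, for every $A$ and $\mu$-almost every $(\theta,x)$, there is a finite $B\supseteq A$ with $R_A(\theta,x)\subseteq R_B^\circ(\theta,x)$. In particular, $\Gib(\Phi)=\Gib^\circ(\Phi)$ when almost every $X_\theta$ has the TMP.
\end{lemma}
\begin{proof}
The inclusion follows from $K_AK_A^\circ=K_A$. For the converse, fix $A$, and for $B\supseteq A$ let $U_B$ be the set on which $R_A\subseteq R_B^\circ$. The part of $R_B^\circ(\theta,x)$ that lies in $U_B$ is a disjoint union of sets $R_A(\theta,z)$, and $E_{B|B^\cc}-E_{A|A^\cc}$ is constant on each of them. Therefore $K_B^\circ\big(\mathbf{1}_{U_B}(K_Af-f)\big)=0$ for bounded measurable $f$, and so $\mu\big(\mathbf{1}_{U_B}(K_Af-f)\big)=0$. As $B\nearrow\GG$, the sets $U_B$ increase to a set of full measure.
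\end{proof}

\begin{lemma}[Feller property]
\label{lem:feller}
For $f\in\Loc$ we have $K_A^\circ f\in\overline{\Loc}$. The set $\Gib^\circ(\Phi)$ is compact and convex. If $\Phi_n\to\Phi$ and $\mu_n\in\Gib^\circ(\Phi_n)$, then $\lim_\UU\mu_n\in\Gib^\circ(\Phi)$.
\end{lemma}
\begin{proof}
Let $p_U$ denote the Boltzmann distribution of $U$ on a finite set. The derivative of $t\mapsto p_{U+tV}(f)$ is minus the covariance of $f$ and $V$, so
\begin{equation}
\label{eq:stability}
\abs{p_{U+V}(f)-p_U(f)}\leq\max\abs{f}\,\max\abs{V}.
\end{equation}
Hence $\norm{K_A^{\circ,\Phi}f-K_A^{\circ,\Phi'}f}\leq\abs{A}\,\norm{f}_\infty\norm{\Phi-\Phi'}$. If $\Phi'$ is bounded and has finite range, then $K_A^{\circ,\Phi'}f\in\Loc$. This gives the first claim. The other two follow from the first and from the same estimate, because $\mu K_A^\circ=\mu$ can be tested on $\Loc$.
\end{proof}

\subsection{Random tilings}

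A \emph{tiling} with shapes $W_1,\dots,W_k\Subset\GG$ is a set $\mathcal{T}$ of pairs $(g,j)$ such that the \emph{tiles} $gW_j$ partition $\GG$. Downarowicz, Huczek and Zhang~\cite{DHZ19} proved that, for all $K$ and $\eta$, there is a tiling with finitely many shapes, all of them $(K,\eta)$-invariant. Once the shapes are fixed, the tiles contained in $F$ cover all but $o(\abs{F})$ of its sites, uniformly over all tilings.

The tilings with given shapes form a compact $\GG$-space, so by amenability there is a random tiling with an invariant law. The probability $p_j$ that $(g,j)\in\mathcal{T}$ does not depend on $g$. Since $1_\GG$ lies in exactly one tile, $\sum_jp_j\abs{W_j}=1$. Now let $(a_T)_{T\Subset\GG}$ be a family in $\Loc$ with $a_{gT}=a_T\circ g^{-1}$. Then, uniformly on $\Omega$,
\begin{equation}
\label{eq:tiling}
\EE\sum_{\text{tiles }T\subseteq F}a_T=\sum_jp_j\sum_{g:\,gW_j\subseteq F}a_{W_j}\circ g^{-1}=S_F\Big(\sum_jp_j\,a_{W_j}\Big)+o(\abs{F}).
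\end{equation}

\section{Proof of the main theorem}
\label{sec:proof}

We prove Theorems~\ref{thm:main} and~\ref{thm:general} together. Unless stated otherwise, $\Omega$ is an arbitrary relative system. For $f\in\Loc$, define
\[
\Gamma_F^f(\theta)\isdef\max_{x\in X_\theta}\ \min_{z\in R_F^\circ(\theta,x)}S_Ff(\theta,z)-\min_{y\in X_\theta}S_Ff(\theta,y)\ \geq0 .
\]
This is the largest excess energy that cannot be removed by an interchange on $F$. All the conditions in the two theorems will be compared with the zero-temperature condition
\begin{equation}
\tag{Z}\label{eq:Z}
\int\Gamma_F^f\dd\nu=o(\abs{F})\qquad\text{for every $f\in\Loc$.}
\end{equation}

\subsection{Equilibrium measures are topologically Gibbs}

\begin{lemma}[Thermodynamic limits]
\label{lem:limit}
Let $(F_n)$ be a F\o{}lner sequence. Let $C_n(\theta)\subseteq L_{F_n}(X_\theta)$ be a non-empty union of classes that depends measurably on $\theta$. Choose $\lambda_n\in\Pnu$ under which, given $\theta$, the pattern on $F_n$ has the Boltzmann distribution of $E_{F_n}(\theta,\cdot)$ on $C_n(\theta)$. Then $\lim_\UU\lambda_n^{F_n}\in\Gib^\circ(\Phi)$.
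\end{lemma}
\begin{proof}
Fix $A\Subset\GG$ and $f\in\Loc$, with $\abs{f}\leq1$ and with a window $B\supseteq A$. Suppose that $gB\subseteq F_n$. The set $C_n(\theta)$ is closed under interchanges on $gA$. So the law of $(\theta,x_{F_n})$ is preserved by the variant of $K_{gA}^\circ$ that uses only the terms $\Phi_C$ with $C\subseteq F_n$. By~\eqref{eq:stability},
\[
\big\lvert\lambda_n\big((K_A^\circ f-f)\circ g^{-1}\big)\big\rvert\leq\sum_{C\cap gA\neq\varnothing,\ C\not\subseteq F_n}\norm{\Phi_C}.
\]
The sum of these bounds over all such $g$ is at most $\abs{A}\,r_\Phi(F_n)$. Only $o(\abs{F_n})$ elements $g\in F_n$ have $gB\not\subseteq F_n$. Thus $\lambda_n^{F_n}(K_A^\circ f-f)\to0$, and Lemma~\ref{lem:feller} allows us to pass to the limit.
\end{proof}

\begin{proposition}
\label{prop:LR}
For every $\Phi$ we have $\varnothing\neq\Eq(\Phi)\subseteq\Gib^\circ(\Phi)$. Moreover, $P(\Phi)=\lim_F\abs{F}^{-1}\int\log Z_F^{\rm free}\dd\nu$, where $Z_F^{\rm free}(\theta)\isdef\sum_{u\in L_F(X_\theta)}\ee^{-E_F(\theta,u)}$.
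\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:limit} with $C_n(\theta)=L_{F_n}(X_\theta)$, and call the limit $\mu_0$. Put $p_n\isdef\abs{F_n}^{-1}\int\log Z_{F_n}^{\rm free}\dd\nu$. The finitary variational principle gives $\psi_\Phi(\mu)\leq\lim_\UU p_n$ for all $\mu\in\Inv$. Together with~\eqref{eq:boundary} and~\eqref{eq:shearer}, it also gives
\[
p_n=\frac{H_{\lambda_n}(F_n)-\lambda_n(E_{F_n})}{\abs{F_n}}\leq\frac{H_{\lambda_n^{F_n}}(B)}{\abs{B}}-\lambda_n^{F_n}(f_\Phi)+o(1).
\]
Take the limit using upper semicontinuity, and then the infimum over $B$. We get $P(\Phi)\leq\lim_\UU p_n\leq\psi_\Phi(\mu_0)$. This proves the formula for $P(\Phi)$ and shows that $\mu_0\in\Eq(\Phi)\cap\Gib^\circ(\Phi)$.

Suppose now that some $\mu\in\Eq(\Phi)$ lies outside the compact convex set $\Gib^\circ(\Phi)$. By the Hahn--Banach theorem there is $f\in\Loc$ with $\mu(f)<\mu'(f)$ for all $\mu'\in\Gib^\circ(\Phi)$. Let $\Phi'$ be associated to $f$, put $\Phi_n\isdef\Phi+\Phi'/n$, and pick $\mu_n\in\Eq(\Phi_n)\cap\Gib^\circ(\Phi_n)$. Adding the inequalities $\psi_{\Phi_n}(\mu_n)\geq\psi_{\Phi_n}(\mu)$ and $\psi_\Phi(\mu)\geq\psi_\Phi(\mu_n)$ yields $\mu_n(f)\leq\mu(f)$. By Lemma~\ref{lem:feller}, $\lim_\UU\mu_n\in\Gib^\circ(\Phi)$. This contradicts the choice of $f$.
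\end{proof}

\subsection{Necessity of the zero-temperature condition}

\begin{proposition}
\label{prop:necessity}
Let $\Phi$ be associated to $f\in\Loc$, and suppose that $\gamma\isdef\limsup_F\abs{F}^{-1}\int\Gamma_F^f\dd\nu$ is positive.
\begin{enumerate}[label={\rm(\alph*)}]
\item For every $\beta>\gamma^{-1}\log\abs{\Sigma}$, we have $\Gib^\circ(\beta\Phi)\not\subseteq\Eq(\beta\Phi)$.
\item $\Omega$ is not statistically D-mixing by interchanges. If almost every $X_\theta$ has the TMP, then $\Omega$ is not statistically D-mixing.
\end{enumerate}
\end{proposition}
\begin{proof}
Choose a F\o{}lner sequence $(F_n)$ along which the upper limit is a limit. Let $C_n(\theta)$ be a class in $L_{F_n}(X_\theta)$ on which the minimum of $E_{F_n}(\theta,\cdot)$ is largest. Let $x^n(\theta)\in X_\theta$ extend a pattern of $C_n(\theta)$ that attains this minimum, and let $y^n(\theta)$ minimize $E_{F_n}(\theta,\cdot)$ over all of $X_\theta$. Average the laws of $(\theta,x^n(\theta))$ and $(\theta,y^n(\theta))$ over $F_n$, and let $\mu_\infty,\mu'\in\Inv$ be the respective limits along $\UU$. Since $\norm{E_F-S_Ff}_\infty=o(\abs{F})$, we have
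\[
\mu_\infty(f)=\mu'(f)+\gamma .
\]

(a) Lemma~\ref{lem:limit}, applied to $\beta\Phi$ and the classes $C_n(\theta)$, gives a measure $\mu_\beta\in\Gib^\circ(\beta\Phi)$. No pattern in $C_n(\theta)$ has lower energy than $x^n(\theta)$, so $\mu_\beta(f)\geq\mu_\infty(f)$. Therefore
\[
\psi_{\beta\Phi}(\mu_\beta)\leq\log\abs{\Sigma}-\beta\gamma-\beta\mu'(f)<-\beta\mu'(f)\leq\psi_{\beta\Phi}(\mu').
\]

(b) For $A\Subset\GG$, the function
\[
\rho_A(\theta,x)\isdef E_{A|A^\cc}(\theta,x)-\min_{z\in R_A^\circ(\theta,x)}E_{A|A^\cc}(\theta,z)
\]
is non-negative and belongs to $\Loc$. Let $B$ be a finite set containing $A$ and every $C$ that meets $A$ and has $\Phi_C\neq0$. By the minimality of $x^n(\theta)$ in its class, $\rho_A\circ g^{-1}$ vanishes at $(\theta,x^n(\theta))$ whenever $gB\subseteq F_n$. Hence $\mu_\infty(\rho_A)=0$. It follows that for $\mu_\infty$-almost every $(\theta,x)$ and all $F\Subset\GG$,
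\begin{equation}
\label{eq:ground}
E_{F|F^\cc}(\theta,z)\geq E_{F|F^\cc}(\theta,x)\qquad\text{for all }z\in R_F^\circ(\theta,x).
\end{equation}
For such $x$ and $z$, and for every $y\in X_\theta$, we obtain
\[
S_Ff(\theta,z)-S_Ff(\theta,y)\geq S_Ff(\theta,x)-S_Ff(\theta,y)-o(\abs{F})
\]
with a uniform error term. Minimize over $z$, and integrate $x$ against $(\mu_\infty)_\theta$, $y$ against $\mu'_\theta$ and $\theta$ against $\nu$. This shows that the integral in~\eqref{eq:SD}, with $R^\circ$ in place of $R$, is at least $\gamma\abs{F}-o(\abs{F})$ along every F\o{}lner sequence.

If $X_\theta$ has the TMP, apply~\eqref{eq:ground} to a memory set for $F$. This extends~\eqref{eq:ground} to all $z\in R_F(\theta,x)$, and the same argument refutes~\eqref{eq:SD} itself.
\end{proof}

\subsection{Sufficiency of the zero-temperature condition}

Define
\[
q_F^\Phi(\theta,x)\isdef\log\sum_{z\in R_F^\circ(\theta,x)}\ee^{-E_F(\theta,z)},\qquad Q_\mu(\Phi)\isdef\liminf_F\frac{\mu(q_F^\Phi)}{\abs{F}}\quad(\mu\in\Inv).
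\]
The function $q_F^\Phi$ depends only on $\theta$ and on the class of $x_F$. We have $0\leq q_F^0\leq\abs{F}\log\abs{\Sigma}$ and $\norm{q_F^\Phi-q_F^{\Phi'}}\leq\abs{F}\norm{\Phi-\Phi'}$, so $Q_\mu$ is finite and $1$-Lipschitz.

The plan is as follows. A topologically Gibbs measure $\mu$ is always tangent to its own function $Q_\mu$. Next, $q_F^\Phi$ is bounded below by the ergodic sum of a local function, to which we can apply~\eqref{eq:Z}. This will show that $Q_\mu$ does not depend on $\mu$. Topologically Gibbs measures and equilibrium measures are then tangent to a single function, and so they can be compared. We never need to show that this function equals $P$.

\begin{lemma}[Tangency]
\label{lem:Q-tangent}
If $\mu\in\Gib^\circ(\Phi)$, then $Q_\mu(\Phi')\geq Q_\mu(\Phi)-\mu(f_{\Phi'}-f_\Phi)$ for all $\Phi'$.
\end{lemma}
\begin{proof}
Define $\tilde q_F$ like $q_F$, with $E_{F|F^\cc}$ in place of $E_F$. By~\eqref{eq:boundary}, $\norm{\tilde q_F-q_F}=o(\abs{F})$. With $K_F^\circ$ the kernel for $\Phi$, Jensen's inequality gives
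\[
\tilde q_F^{\Phi'}-\tilde q_F^{\Phi}=\log K_F^\circ\big(\exp(-E_{F|F^\cc}^{\Phi'-\Phi})\big)\geq-K_F^\circ\big(E_{F|F^\cc}^{\Phi'-\Phi}\big).
\]
Since $\mu K_F^\circ=\mu$, the right-hand side has integral $-\abs{F}\,\mu(f_{\Phi'}-f_\Phi)+o(\abs{F})$.
\end{proof}

\begin{lemma}[Local minorant]
\label{lem:minorant}
For all $\Phi$, $\mu\in\Inv$ and $\varepsilon>0$, there is $f\in\Loc$ such that $\mu(f)\geq Q_\mu(\Phi)-\varepsilon$ and
\[
\norm{(S_Ff-q_F^\Phi)^+}\leq\varepsilon\abs{F}+o(\abs{F}).
\]
\end{lemma}
\begin{proof}
By the Lipschitz estimates above, we may assume that $\Phi$ is bounded and has finite range. Then $q_T\isdef q_T^\Phi$ belongs to $\Loc$, and $q_{gT}=q_T\circ g^{-1}$. Choose an invariant random tiling whose shapes are so invariant that
\[
\mu(q_{W_j})\geq(Q_\mu(\Phi)-\varepsilon)\abs{W_j}\qquad\text{and}\qquad\sum_{C\cap W_j\neq\varnothing,\ C\not\subseteq W_j}\norm{\Phi_C}_\infty\leq\varepsilon\abs{W_j}.
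\]
The function $f\isdef\sum_jp_jq_{W_j}$ satisfies $\mu(f)\geq Q_\mu(\Phi)-\varepsilon$.

Let $T_1,\dots,T_m$ be the tiles contained in $F$. A set $C\subseteq F$ that lies in no single $T_i$ either meets some $T_i$ without being contained in it, or lies in the uncovered part of $F$. So $\norm{E_F-\sum_iE_{T_i}}_\infty\leq\varepsilon\abs{F}+o(\abs{F})$. Interchanges on the tiles can be combined freely, and each combination gives a different element of $R_F^\circ(\theta,x)$. Hence
\[
q_F\geq\sum_iq_{T_i}-\varepsilon\abs{F}-o(\abs{F}),
\]
uniformly on $\Omega$ and over all tilings. Take expectations and apply~\eqref{eq:tiling}.
\end{proof}

\begin{proposition}
\label{prop:sufficiency}
If~\eqref{eq:Z} holds, then $\Gib^\circ(\Phi)\subseteq\Eq(\Phi)$ for every $\Phi$.
\end{proposition}
\begin{proof}
We first show that $Q_\mu$ does not depend on $\mu$. Let $\mu,\mu'\in\Inv$, and take $f$ from Lemma~\ref{lem:minorant} for $\Phi$, $\mu'$ and $\varepsilon$. Put $e_F(\theta)\isdef\abs{(S_Ff-q_F^\Phi)^+}_\theta$. Since $q_F^\Phi$ is constant on $R_F^\circ(\theta,x)$,
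\[
q_F^\Phi(\theta,x)\geq\max_{z\in R_F^\circ(\theta,x)}S_Ff(\theta,z)-e_F(\theta)\geq\max_{y\in X_\theta}S_Ff(\theta,y)-\Gamma_F^{-f}(\theta)-e_F(\theta).
\]
The last maximum has integral at least $\mu'(S_Ff)=\abs{F}\,\mu'(f)$. Integrating against $\mu$ and using~\eqref{eq:Z}, we get $Q_\mu(\Phi)\geq\mu'(f)-\varepsilon\geq Q_{\mu'}(\Phi)-2\varepsilon$. By symmetry, all the $Q_\mu$ are equal to one function $Q$.

Now let $\mu\in\Gib^\circ(\Phi)$, and let $\Phi'$ be arbitrary. Put $\varphi\isdef f_{\Phi'}-f_\Phi$ and $\Phi_t\isdef\Phi+t(\Phi'-\Phi)$ for $0<t<1$. Choose $\mu_t\in\Eq(\Phi_t)$. By Proposition~\ref{prop:LR}, $\mu_t\in\Gib^\circ(\Phi_t)$. Lemma~\ref{lem:Q-tangent}, applied to $\mu$ and to $\mu_t$, gives
\[
Q(\Phi_t)\geq Q(\Phi)-t\,\mu(\varphi)\qquad\text{and}\qquad Q(\Phi)\geq Q(\Phi_t)+t\,\mu_t(\varphi).
\]
Thus $\mu_t(\varphi)\leq\mu(\varphi)$, and therefore
\[
P(\Phi')\geq\psi_{\Phi'}(\mu_t)=P(\Phi_t)-(1-t)\mu_t(\varphi)\geq P(\Phi_t)-(1-t)\mu(\varphi).
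\]
Letting $t\to0$ gives $P(\Phi')\geq P(\Phi)-\mu(\varphi)$. By Lemma~\ref{lem:tangent}, $\mu\in\Eq(\Phi)$.
\end{proof}

\subsection{From minimal energies to prescribed frequencies}

Condition~\eqref{eq:Z} lets us push an ergodic sum in any chosen direction. To hit a target, we fill $F$ tile by tile and always push against the accumulated error. This is Blackwell's approachability argument~\cite{Bla56}.

\begin{lemma}
\label{lem:blackwell}
If~\eqref{eq:Z} holds, then $\Omega$ is statistically D-mixing by interchanges, along every F\o{}lner sequence.
\end{lemma}
\begin{proof}
Let $f\colon\Omega\to\RR^k$ be local, with window $B$ and Euclidean norm $\abs{f}\leq1$. Put $\Gamma_T\isdef\sup_{\abs{v}=1}\Gamma_T^{\langle v,f\rangle}$. The map $v\mapsto\Gamma_T^{\langle v,f\rangle}(\theta)$ is $2\abs{T}$-Lipschitz. Applying~\eqref{eq:Z} to finite nets in the unit sphere gives $\int\Gamma_T\dd\nu=o(\abs{T})$.

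Given $\varepsilon>0$, fix a tiling in which every tile $T$ satisfies $\int\Gamma_T\dd\nu\leq\varepsilon\abs{T}$ and $\abs{\{g\in T:gB\not\subseteq T\}}\leq\varepsilon\abs{T}$. Let $M$ be the largest size of a tile, and let $T_1,\dots,T_m$ be the tiles inside $F$. Given $x,y\in X_\theta$, start from $z^0\isdef x$ and $s_0\isdef0$. Let $z^i$ minimize $\langle s_{i-1},S_{T_i}f(\theta,\cdot)\rangle$ over $R_{T_i}^\circ(\theta,z^{i-1})$, and set
\[
w_i\isdef S_{T_i}f(\theta,z^i)-S_{T_i}f(\theta,y),\qquad s_i\isdef s_{i-1}+w_i .
\]
Then $\langle s_{i-1},w_i\rangle\leq\abs{s_{i-1}}\,\Gamma_{T_i}(\theta)\leq2\abs{F}\,\Gamma_{T_i}(\theta)$ and $\abs{w_i}^2\leq4M\abs{T_i}$. Expanding the squares gives
\[
\abs{s_m}^2\leq4\abs{F}\sum_i\Gamma_{T_i}(\theta)+4M\abs{F}.
\]
This bound does not depend on $x$ and $y$, and its integral is at most $4\varepsilon\abs{F}^2+4M\abs{F}$.

The configuration $z\isdef z^m$ lies in $R_F^\circ(\theta,x)$ and agrees with $z^i$ on $T_i$. So $S_Ff(\theta,z)-S_Ff(\theta,y)$ is within $2\varepsilon\abs{F}+o(\abs{F})$ of $s_m$. By the Cauchy--Schwarz inequality, the integral in~\eqref{eq:SD} with $R^\circ$ in place of $R$ is at most $(2\sqrt\varepsilon+2\varepsilon)\abs{F}+o(\abs{F})$.
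\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:general} and~\ref{thm:main}]
The first assertion of Theorem~\ref{thm:general} is Proposition~\ref{prop:LR}. Clearly (i) implies (ii). By Proposition~\ref{prop:necessity}, each of (ii) and (iii) implies~\eqref{eq:Z}. In turn, \eqref{eq:Z} implies (i) by Propositions~\ref{prop:LR} and~\ref{prop:sufficiency}, and it implies (iii) by Lemma~\ref{lem:blackwell}.

Under the hypothesis of Theorem~\ref{thm:main}, Lemma~\ref{lem:compare} gives $\Gib(\Phi)=\Gib^\circ(\Phi)$. The same chain of implications then applies. We use the second sentence of Proposition~\ref{prop:necessity}(b) for (iii)$\Rightarrow$\eqref{eq:Z}, and the inclusion $R_F^\circ\subseteq R_F$ for \eqref{eq:Z}$\Rightarrow$(iii).
\end{proof}

\section{Equivalence in every environment}
\label{sec:stable}

The classical proof of Dobrushin's theorem tolerates a small density of errors, and it uses only typical configurations. We record it in this form, which we need again in Section~\S\ref{sec:nonborel}. Let $H_2$ denote the binary entropy function.

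\begin{proposition}
\label{prop:mean}
Let $\mu\in\Gib(\Phi)$ and $\mu'\in\Inv$. Draw $\theta$ from $\nu$, and then draw $x$ and $y$ independently from $\mu_\theta$ and $\mu'_\theta$. If $\EE\,\delta_{F_n}(\theta,x,y)=o(\abs{F_n})$ for some F\o{}lner sequence, then $\psi_\Phi(\mu')\leq\psi_\Phi(\mu)$.
\end{proposition}
\begin{proof}
Write $F=F_n$ and $\eta\isdef\EE\,\delta_F/\abs{F}$, so that $\eta\to0$. Let $z\in R_F(\theta,x)$ attain $\delta_F(\theta,x,y)$. Fano's inequality at each site, together with the concavity of $H_2$, gives $H(y_F\,|\,z_F)\leq\abs{F}(H_2(\eta)+\eta\log\abs{\Sigma})$. Hence
\[
H_{\mu'}(F)=H(y_F\,|\,\theta,x)\leq H(z_F\,|\,\theta,x)+o(\abs{F}).
\]
The function $w(\theta)\isdef\sum_{C\ni1_\GG}\abs{\Phi_C}_\theta$ is integrable. For every $M>0$,
\[
\EE\,\abs{E_F(\theta,z)-E_F(\theta,y)}\leq2\,\EE\sum_{g\in F:\ z_g\neq y_g}w(g^{-1}\theta)\leq2\abs{F}\Big(M\eta+\int(w-M)^+\dd\nu\Big),
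\]
so the left-hand side is $o(\abs{F})$. Now use~\eqref{eq:boundary}, and apply the finitary variational principle to the law of $z$ given $(\theta,x)$:
\[
H_{\mu'}(F)-\mu'(E_F)\leq H(z_F\,|\,\theta,x)-\EE\,E_{F|F^\cc}(\theta,z)+o(\abs{F})\leq\mu(\log Z_F)+o(\abs{F}).
\]
The conclusion follows from~\eqref{eq:gibbs-bound}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
(a) The first sentence is verified in Appendix~\S\ref{apx:D}. Mean D-mixing passes to every extension, and it implies the hypothesis of Proposition~\ref{prop:mean} for all $\mu$ and $\mu'$.

(b) Define $\delta_F^\circ\geq\delta_F$ using $R_F^\circ$ in place of $R_F$. It is a bounded local function on the relative system with fibers $X_\theta\times X_\theta$. Fix a F\o{}lner sequence, and let $\lambda_n$ be the law of $(\theta,x^n(\theta),y^n(\theta))$, where the pair $(x^n(\theta),y^n(\theta))$ maximizes $\delta_{F_n}^\circ(\theta,\cdot,\cdot)$. Put $\lambda\isdef\lim_\UU\lambda_n^{F_n}$.

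Consider the extension $\Theta'\isdef\Omega$, with $\nu'$ the law of $(\theta,y)$ under $\lambda$. Its fibers have the TMP almost surely. The function $f((\theta,y),x)\isdef\mathbf{1}[x_{1_\GG}\neq y_{1_\GG}]$ is associated to a bounded single-site interaction, and
\[
\Gamma_W^f(\theta,y)=\max_{x\in X_\theta}\delta_W^\circ(\theta,x,y).
\]
The hypothesis, Lemma~\ref{lem:compare} and Proposition~\ref{prop:necessity}(a) give $\int\Gamma_W^f\dd\nu'=o(\abs{W})$. Hence $\lambda(\delta_W^\circ)=o(\abs{W})$.

Given $\varepsilon>0$, choose an invariant random tiling with $\lambda(\delta_{W_j}^\circ)\leq\varepsilon\abs{W_j}$ for all $j$, and put $a\isdef\sum_jp_j\delta_{W_j}^\circ$. Combining interchanges on the tiles inside $F$ gives $\delta_F^\circ\leq\sum_T\delta_T^\circ+o(\abs{F})$. By~\eqref{eq:tiling}, $\delta_F^\circ\leq S_Fa+o(\abs{F})$ uniformly. Therefore
\[
\lim_\UU\frac{1}{\abs{F_n}}\int\max_{x,y\in X_\theta}\delta_{F_n}^\circ(\theta,x,y)\dd\nu=\lim_\UU\frac{\lambda_n(\delta_{F_n}^\circ)}{\abs{F_n}}\leq\lambda(a)\leq\varepsilon .
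\]
As $\varepsilon$ is arbitrary, $\Omega$ is mean D-mixing along a subsequence of $(F_n)$.
\end{proof}

\section{Equivalence for a single interaction}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
Let $D$ witness the strong TMP, and put $A\isdef\{g\in F:gD\subseteq F\}$. Patterns in $L_F(X_\theta)$ that agree on $F\setminus A$ are interchangeable. So there are at most $\abs{\Sigma}^{\abs{F\setminus A}}=\ee^{o(\abs{F})}$ classes. Conditioning on $\theta$ and on the class, and applying the finitary variational principle, we get $H_\mu(F)-\mu(E_F)\leq\mu(q_F^\Phi)+o(\abs{F})$. Thus
\begin{equation}
\label{eq:psi-Q}
\psi_\Phi(\mu)\leq Q_\mu(\Phi)\qquad\text{for all }\mu\in\Inv .
\end{equation}
Since $R_F^\circ\subseteq R_F$, \eqref{eq:boundary} also gives
\begin{equation}
\label{eq:q-Z}
\norm{(q_F^\Phi-\log Z_F)^+}=o(\abs{F}).
\end{equation}

Let $P^-$ and $P^+$ be the two limits in the statement, taken along $\UU$. By~\eqref{eq:psi-Q} and~\eqref{eq:q-Z}, $P^+\geq P(\Phi)$. By~\eqref{eq:boundary} and the formula in Proposition~\ref{prop:LR}, $P^+\leq P(\Phi)$. Equilibrium measures are Gibbs, so $P^+$ is the largest pressure on $\Gib(\Phi)$.

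By~\eqref{eq:gibbs-bound}, $P^-\leq\psi_\Phi(\mu)$ for every $\mu\in\Gib(\Phi)$. To see that equality is attained, apply Lemma~\ref{lem:limit} with $C_n(\theta)$ a class that minimizes $q_{F_n}^\Phi(\theta,\cdot)$. The limit $\mu$ belongs to $\Gib^\circ(\Phi)=\Gib(\Phi)$. With $f$ from Lemma~\ref{lem:minorant} for this $\mu$, we have
\[
P^-\geq\lim_\UU\frac{\lambda_n(q_{F_n}^\Phi)}{\abs{F_n}}\geq\mu(f)-\varepsilon\geq Q_\mu(\Phi)-2\varepsilon\geq\psi_\Phi(\mu)-2\varepsilon .
\]
So $P^-$ is the smallest pressure on $\Gib(\Phi)$. Neither value depends on $\UU$, so the ordinary limits exist. The last assertion of the theorem follows.
\end{proof}

\begin{remark}[Systems with few classes]
\label{rem:sofic}
Suppose that $L_F(X_\theta)$ has $\ee^{o(\abs{F})}$ classes, uniformly in $\theta$. Then statistical D-mixing implies $\Gib(\Phi)\subseteq\Eq(\Phi)$, even without the TMP. Indeed, \eqref{eq:psi-Q} and~\eqref{eq:q-Z} still hold. Let $\mu\in\Gib(\Phi)$ and $\mu'\in\Inv$, and take $f$ from Lemma~\ref{lem:minorant} for $\mu'$. Since $Z_F$ is constant on $R_F(\theta,x)$, \eqref{eq:q-Z} and~\eqref{eq:SD} give $\mu(\log Z_{F_n})\geq\abs{F_n}(\mu'(f)-\varepsilon)-o(\abs{F_n})$. By~\eqref{eq:gibbs-bound} and~\eqref{eq:psi-Q}, $\psi_\Phi(\mu)\geq\psi_\Phi(\mu')-2\varepsilon$. This applies to irreducible sofic $\ZZ$-shifts. There the number of classes is bounded, and a bounded translate of $y$ can be pasted into $x$ with a bounded margin.
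\end{remark}

\section{Subshifts without the topological Markov property}
\label{sec:nonborel}

In this section $\GG=\ZZ$ and the environment is trivial, so integrable means absolutely summable. We use the standard facts that $\psi_\Phi$ is affine and that its supremum can be taken over ergodic measures.

By Mycielski's theorem~\cite[Thm.~19.1]{Kec95}, there is a Cantor set $\mathcal{C}\subseteq(\frac14,\frac13)$ such that $1,\alpha,\beta$ are rationally independent for all distinct $\alpha,\beta\in\mathcal{C}$. Fix a countable dense subset $\mathcal{Q}=\{\alpha_1,\alpha_2,\dots\}$ of $\mathcal{C}$, listed without repetition. A theorem of Hurewicz~\cite[\S\S27.B, 33.B]{Kec95} states that $\{K:K\subseteq\mathcal{Q}\}$ is not Borel in the space of non-empty compact subsets of $\mathcal{C}$. Theorem~\ref{thm:nonborel} therefore follows from the next two propositions.

\begin{proposition}
\label{prop:first}
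There is a Borel map $K\mapsto X_K$ to subshifts on three symbols such that $X_K\in\mathbf{D}\cap\mathbf{LR}$ if $K\subseteq\mathcal{Q}$, and $X_K\notin\mathbf{D}$ otherwise.
\end{proposition}

\begin{proposition}
\label{prop:second}
There is a Borel map $K\mapsto X'_K$ to subshifts on four symbols such that $X'_K\in\mathbf{LR}$ if and only if $K\subseteq\mathcal{Q}$.
\end{proposition}

For $\alpha\in\mathcal{C}$, let $Y_\alpha$ be the Sturmian subshift of slope $\alpha$. We use the following standard properties (see~\cite[Ch.~2]{Lot02} and~\cite[Ch.~6]{Fog02}).
\begin{enumerate}[label={(S\arabic*)}]
\item $Y_\alpha$ consists of the $y\in\{0,1\}^\ZZ$ with $\big\lvert\sum_{i\in I}y_i-\alpha\abs{I}\big\rvert\leq1$ for all finite intervals $I$. In particular, any half-infinite part of $y$ determines $\alpha$, and $Y_K\isdef\bigcup_{\alpha\in K}Y_\alpha$ is closed when $K$ is compact.
\item $Y_\alpha$ has a unique invariant measure $m_\alpha$. It has zero entropy, and it is the law of $y_i=\mathbf{1}_{[0,\alpha)}(t+i\alpha\bmod1)$ with $t$ uniform.
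\item For $m_\alpha$-almost every $y$, no other point of $Y_\alpha$ differs from $y$ at only finitely many sites. By (S1), the same is then true of the points of $Y_{\mathcal{C}}$.
\end{enumerate}

Fix $K$. For a finite or infinite binary word $w$, let $\rank(w)$ be the least $j$ such that $\alpha_j\in K$ and $w$ occurs in a point of $Y_{\alpha_j}$. If there is no such $j$, let $\rank(w)=\infty$. Both subshifts will be defined by forbidden words, and for each word, being forbidden will be a Borel condition on $K$. This makes the two maps Borel, since a word occurs in the subshift exactly when it has arbitrarily long two-sided extensions with no forbidden subword.

\begin{proof}[Proof of Proposition~\ref{prop:first}]
The alphabet is $\{0,1,\#\}$. Forbid the binary words that do not occur in $Y_K$. Forbid also the words $w\#^\ell a$ and $a\#^\ell w$, where $\ell\geq1$, $a\in\{0,1\}$, and $w$ is a non-empty binary word with $\rank(w)>\ell$. Call a maximal run of binary symbols a \emph{block}, and a maximal run of $\#$'s a \emph{gap}. By compactness, $x\in X_K$ exactly when every block occurs in a point of $Y_K$, and every finite gap has length at least the ranks of the two adjacent blocks.

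\emph{The case $K\not\subseteq\mathcal{Q}$.} Let $\beta\in K\setminus\mathcal{Q}$. A finite modification of a point of $Y_\beta$ within $X_K$ contains no $\#$, since otherwise its leftmost block would have infinite rank and adjoin a finite gap. By (S3), $m_\beta$-almost every point has no finite modification other than itself. So $m_\beta$ is Gibbs for every interaction. For the single-site interaction $-\mathbf{1}[x_0=\#]$, its pressure is $0$, while the point mass $m_\#$ at $\#^\ZZ$ has pressure $1$. Hence $X_K\notin\mathbf{D}$.

\emph{The case $K\subseteq\mathcal{Q}$, Dobrushin direction.} Now every block has finite rank. Consider the blocks that contain the last binary symbol of $x$ before $i$ and the first one at or after $i$. Let $r_i(x)<\infty$ be the larger of their ranks, counting a missing block as rank $0$. Given $x,y\in X_K$ and a large $n$, put $\ell\isdef\lfloor\sqrt n\rfloor$ and
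\[
z\isdef x_{(-\infty,0)}\ \#^\ell\ y_{[\ell,n-\ell)}\ \#^\ell\ x_{[n,\infty)} .
\]
Shortening a block does not increase its rank. So $z\in X_K$ whenever $r_0(x)$, $r_n(x)$, $r_\ell(y)$ and $r_{n-\ell}(y)$ are all at most $\ell$, and then $\delta_{[0,n)}(x,y)\leq2\ell$. If $x$ and $y$ have invariant laws, this event has probability tending to $1$. Proposition~\ref{prop:mean} gives $X_K\in\mathbf{D}$.

\emph{The case $K\subseteq\mathcal{Q}$, Lanford--Ruelle direction.} Fix $\Phi$ and let $\alpha_j\in K$. We claim that neither $m_{\alpha_j}$ nor $m_\#$ is an equilibrium measure. Cut $\ZZ$ into intervals of length $j+1$ with a uniformly random offset, and select each interval independently with probability $\varepsilon$. In a sample from $m_{\alpha_j}$, overwrite the selected intervals by $\#$'s. In $\#^\ZZ$, write a $0$ at the first site of each selected interval. In both cases the result is a stationary process in $X_K$. Given the offset, the selection can be read from the process, so the entropy has risen from $0$ to at least $H_2(\varepsilon)/(j+1)$. Each site is altered with probability at most $\varepsilon$, so the mean of $f_\Phi$ has changed by at most $2\varepsilon\norm{\Phi}$. For small $\varepsilon$ the pressure has increased, which proves the claim.

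Let $\mu\in\Eq(\Phi)$. Since the pressure is affine, the claim shows that $\mu$ gives no mass to $\#^\ZZ$ or to any of the countably many sets $Y_\alpha$ with $\alpha\in K$. Any other configuration without a finite gap has exactly one block, and this block has an endpoint. By Poincar\'e recurrence, these configurations form a null set. So $\mu$-almost every $x$ contains a word $a\#^\ell b$ with $a,b\in\{0,1\}$ and $\ell\geq1$. By recurrence again, such words occur arbitrarily far in both directions.

For such an $x$ and $A\Subset\ZZ$, choose an interval $B\supseteq A$ that begins with a word of this form to the left of $A$ and ends with one to the right of $A$. No forbidden word contains $a\#^\ell b$ with an additional symbol on both sides. Hence, in a sequence that agrees with $x$ on $B\setminus A$, no occurrence of a forbidden word meets both $A$ and $B^\cc$. It follows that $z_B$ and $x_B$ are interchangeable for every $z\in R_A(x)$. By Proposition~\ref{prop:LR} and Lemma~\ref{lem:compare}, $\mu$ is Gibbs.
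\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:second}]
The alphabet is $\{0,1\}^2$, so a word is a pair $(w,s)$ of binary words. Forbid it if $w$ does not occur in $Y_K$, or if $s$ contains two $1$'s at distance less than $2^{\rank(w)}$. By compactness,
\[
X'_K=\bigcup_{\alpha\in K}Y_\alpha\times V_\alpha .
\]
Here $V_{\alpha_j}$ is the SFT in which distinct $1$'s are at distance at least $2^j$. For $\alpha\notin\mathcal{Q}$, the set $V_\alpha$ consists of the sequences with at most one $1$. The entropy of $V_{\alpha_j}$ is at most $h_j\isdef2^{-j}\log(2^j+1)$, and $\sum_jh_j<\infty$.

\emph{The case $K\subseteq\mathcal{Q}$.} An equilibrium measure for $\Phi$ is a countable convex combination of equilibrium measures $\mu_j$ carried by the sets $Y_{\alpha_j}\times V_{\alpha_j}$. Regard such a set as a relative SFT with environment $(Y_{\alpha_j},m_{\alpha_j})$. Since $m_{\alpha_j}$ has zero entropy, $\mu_j$ is a relative equilibrium measure. By Theorem~\ref{thm:main}, it is relative Gibbs. By (S3), the relative Gibbs kernels agree $\mu_j$-almost everywhere with the Gibbs kernels of $X'_K$. So each $\mu_j$ is Gibbs, and $X'_K\in\mathbf{LR}$.

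\emph{The case $K\not\subseteq\mathcal{Q}$.} Let $\beta\in K\setminus\mathcal{Q}$, and let $\mu$ be the product of $m_\beta$ with the point mass at $0^\ZZ$. A single $1$ can always be inserted in the second layer, so $\mu$ is not Gibbs for any interaction. We show that it is an equilibrium measure for some interaction.

By Kronecker's theorem, there are $0<n_1<n_2<\cdots$ such that, modulo $1$, $n_j\beta$ is within $\frac1{20}$ of $\frac12$ and $n_j\alpha_j$ is within $\frac1{20}$ of $0$. Since $\beta<\frac13$ and $\alpha_j>\frac14$, (S2) gives
\[
m_\beta(y_0y_{n_j})=0\qquad\text{and}\qquad m_{\alpha_j}(y_0y_{n_j})\geq\tfrac15 .
\]
The pair interaction $\Phi_{\{i,i+n_j\}}(y,s)\isdef5h_j\,y_iy_{i+n_j}$ is non-negative and absolutely summable, and $\psi_\Phi(\mu)=0$. Every ergodic measure is carried by a single set $Y_\alpha\times V_\alpha$. If $\alpha\notin\mathcal{Q}$, its entropy is zero. If $\alpha=\alpha_j$, its entropy is at most $h_j$ and its mean energy is at least $h_j$. Hence $P(\Phi)=0$, so $\mu\in\Eq(\Phi)$ and $X'_K\notin\mathbf{LR}$.
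\end{proof}

\appendix

\section{Appendix}

\subsection{Compactness and entropy over an arbitrary environment}
\label{apx:topology}

The compactness of $\Pnu$ is known from the theory of random measures~\cite{Cra02}. We include the argument because it is what removes the standard Borel hypothesis.

Send $\lambda\in\Pnu$ to the family of functions $\theta\mapsto\lambda_\theta([u])$, indexed by the finite patterns $u$, where $[u]$ is the cylinder of $u$. This embeds $\Pnu$ homeomorphically in a product of copies of the unit ball of $L^\infty(\nu)$ with the weak-$*$ topology, and this product is compact. A family $(\pi_u)$ in the image is non-negative, normalized and Kolmogorov consistent, and $\pi_u$ vanishes on $\{\theta:u\notin L(X_\theta)\}$. These conditions are weak-$*$ closed. Conversely, there are only countably many of them. So a family satisfying them defines, for almost every $\theta$, a probability measure carried by the closed set $X_\theta$. The image is therefore closed, and $\Pnu$ is compact.

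Next, we have
\[
H_\lambda(B)=\inf_\varphi\Big[\lambda(\varphi)+\int\log\sum_{u\in\Sigma^B}\ee^{-\varphi(\theta,u)}\dd\nu\Big],
\]
where $\varphi$ ranges over the bounded measurable functions of $(\theta,x_B)$. The inequality $\leq$ is the finitary variational principle. For the reverse inequality, take $\varphi(\theta,u)=-\log(\lambda_\theta([u])+\varepsilon)$ and let $\varepsilon\to0$. As an infimum of continuous affine functions, $H_\lambda(B)$ is concave and upper semicontinuous in $\lambda$.

We derive~\eqref{eq:shearer} from Shearer's inequality, as in~\cite{DFR16}. Let $F'\isdef\{k\in F:kB^{-1}\subseteq F\}$. Each site of $F'$ lies in exactly $\abs{B}$ of the sets $gB$ with $g\in F$. Shearer's inequality on each fiber, followed by concavity, gives
\[
\abs{B}\,H_\lambda(F')\leq\sum_{g\in F}H_\lambda(gB)\leq\abs{F}\,H_{\lambda^F}(B).
\]
Finally, $H_\lambda(F)\leq H_\lambda(F')+\abs{F\setminus F'}\log\abs{\Sigma}$ and $\abs{F\setminus F'}=o(\abs{F})$. \qed

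\subsection{D-mixing implies mean D-mixing}
\label{apx:D}

Let $\varepsilon>0$. By D-mixing, there is a non-empty $T\Subset\GG$ with mixing sets $T^\theta$ such that $\int\abs{T^\theta\setminus T}\dd\nu\leq\varepsilon^2\abs{T}$. Being a mixing set can be expressed in terms of $L(X_\theta)$. Choosing the first mixing set of least size, we may thus assume that $T^\theta$ depends measurably on $\theta$.

The set $M_g\isdef gT^{g^{-1}\theta}$ is a mixing set for $gT$ in $X_\theta$. Call $g$ \emph{good} if $g\in F$ and $M_g\subseteq F$. The mean number of elements of $F$ that are not good is $\int\abs{\{g\in F:gT^\theta\not\subseteq F\}}\dd\nu$, which is $o(\abs{F})$ by bounded convergence.

Select each good $g$ independently with probability $p\isdef\min\{1,(\varepsilon\abs{T})^{-1}\}$. Given $x,y\in X_\theta$, paste $y_{gT}$ into $x$ for each selected $g$ in turn, altering only $M_g$. The result lies in $R_F(\theta,x)$. Within $F$, it can differ from $y$ only at sites that lie in no selected $gT$, or that lie in $M_g\setminus gT$ for some selected $g$. These two sets of sites do not depend on $x$ and $y$.

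The second set has mean size at most $p\abs{F}\varepsilon^2\abs{T}\leq\varepsilon\abs{F}$. On average, all but $o(\abs{F})$ sites $k\in F$ are such that every element of $kT^{-1}$ is good. Such a site belongs to the first set with probability $(1-p)^{\abs{T}}\leq\ee^{-1/\varepsilon}\leq\varepsilon$. Hence
\[
\int\sup_{x,y\in X_\theta}\delta_F(\theta,x,y)\dd\nu\leq2\varepsilon\abs{F}+o(\abs{F}),
\]
and $\varepsilon$ was arbitrary. \qed

\end{document}
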